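# Stiffness-Independent Dynamical Instability of Charged Anisotropic Spheres in $f(R,\mathcal L_m)$ Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Criteria for stellar collapse usually state that a sphere is unstable when its adiabatic index $\Gamma$ lies below a finite threshold. We show that in $f(R,\mathcal L_m)$ gravity with quadratic corrections this threshold can be infinite. We first derive the exact energy of radial adiabatic perturbations of charged anisotropic spheres, which determines the critical index at every field strength. We then prove that a sufficiently deep core, dominated by a pressure $p\simeq w\rho$, has volume-preserving perturbations of negative energy whenever $w>w_*\approx0.356$, where $1/w_*$ is a root of an explicit sextic. Such a star is unstable for every $\Gamma$, including incompressible matter, and its number of unstable directions grows at least logarithmically with the central pressure. For $w<w_*$ we obtain an instability bound on $\Gamma$ in closed form, with a pole at $w_*$. We also construct asymptotically flat stars with infinite critical index.

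## I. Introduction

A Newtonian gas sphere is dynamically unstable when $\Gamma<4/3$. Chandrasekhar [1] showed that general relativity (GR) raises this threshold. For the uniform sphere it remains finite at every finite central pressure, so a stiff enough response always restores stability. Stars of large central redshift approach a singular self-similar solution and are unstable [2–4], as proved by Hadžić, Lin and Rein [5]. These results use the finite adiabatic index supplied by the equation of state.

Electric charge was added to the pulsation problem by Glazer [6], and elastic anisotropy by Karlovini, Samuelsson and Zarroug [7]. Santana and Andrade [8] recently showed that the stability of a charged anisotropic star depends on how the anisotropy responds to deformation. They also identified the responses that derive from a material energy.

In $f(R)$ gravity the scalar $f_R$ takes part in radial motion. Seifert [9], using the method of Seifert and Wald [10], obtained a variational principle for neutral perfect fluids. Radial modes in $R+\zeta R^2$ gravity have been computed numerically for particular equations of state [11]. García and Salgado [12] found numerically that the mass of uniform-density stars in this theory decreases at large central pressure.

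The $f(R,\mathcal L_m)$ theories were introduced by Harko and Lobo [13]. Rehman, Yousaf, Zakarya, Aslam and Ali [14] studied charged anisotropic spheres for $f=R+\zeta R^2+\chi\mathcal L_m^2$. They gave instability inequalities for $\Gamma$ in the Newtonian and post-Newtonian approximations, and concluded that the correction terms enhance stability. Their inequalities contain undetermined perturbation amplitudes, so they cannot be evaluated from the equilibrium alone.

Here we replace those inequalities by an exact criterion, which extends Ref. [9] to charge, anisotropy and the matter coupling. Our main result is that the correction terms produce an instability that no value of $\Gamma$ removes. It arises because $f_R$ lets a star move radially without compressing any of its matter, which is impossible in GR. To our knowledge this instability has not been established before. The comparison with a self-similar core follows the strategy used for GR in Refs. [4, 5].

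Section II gives the field equations and Section III the perturbation scheme. Section IV treats the matching conditions and the collapse equation. Section V derives the instability zones, and Section VI contains final comments. The Appendix supplies the longer algebra and the construction of examples.

## II. Spherical geometry and field equations

We use units $8\pi G=c=1$ and signature $(-+++)$. The action is $\frac12\int f\sqrt{-g}\,d^4x$ plus the minimally coupled Maxwell action, with
$$f=R+\zeta R^2+2\lambda\mathcal L_m+\chi\mathcal L_m^2,\qquad \mathcal L_m=-\rho_m,\qquad \zeta>0 .\tag{1}$$
The model of Ref. [14] is $\lambda=0$, and ordinary matter coupling is $\lambda=1$. Both are covered below.

A function of $\mathcal L_m$ can be absorbed into the matter [15]. If $p^m_r,p^m_t$ are the bare principal pressures, the effective density and pressures are
$$\rho=\lambda\rho_m-\tfrac12\chi\rho_m^2,\qquad \rho+p_k=(\lambda-\chi\rho_m)(\rho_m+p^m_k),\quad k=r,t.\tag{2}$$
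We assume $\lambda-\chi\rho_m>0$, so that the coupling does not reverse the sign of the inertia. If arbitrarily high densities are allowed, this requires $\chi\le0$.

We also use the standard scalar form $R+\zeta R^2=\Phi R-V$, with $\Phi=1+2\zeta R$ and $V=(\Phi-1)^2/4\zeta$. In a coordinate $x$ that labels the matter shells, the metric is
$$ds^2=-N^2dt^2+e^{2\beta}(dx+v\,dt)^2+r^2d\Omega^2 .\tag{3}$$
The enclosed charge $q(x)$ is conserved, and the electric energy density is $\mathcal E=q^2/2r^4$. Dots and primes denote $\partial_t$ and $\partial_x$. Through second order in $v$, the Lagrangian per unit solid angle is
$$L=\int\Big\{Ne^\beta\Phi r^2\big[3k_2^2-(k_1+2k_2)(2k_2+k_3)\big]+\frac{r^2(\rho+p_r)}{2N}v^2\Big\}dx-E,\tag{4}$$
$$E=\int N\Big[e^\beta r^2\big(\rho+\mathcal E+\tfrac12V\big)-e^\beta\Phi-e^{-\beta}\Phi r^2\mathcal B\Big]dx .\tag{5}$$
Here $Nk_1=\dot\beta-v'-v\beta'$, $Nk_2=(\dot r-vr')/r$ and $Nk_3=(\dot\Phi-v\Phi')/\Phi$. The $v^2$ term comes from the Lorentz factor in the radial stretch of the matter. We have introduced
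$$\begin{gathered}H=r'/r,\quad A=N'/N,\quad C=\Phi'/\Phi,\quad D=A-C,\quad J=2H+C,\\ \mathcal B=H^2+2H(A+C)+AC,\qquad \mu=N\Phi r^2,\qquad \operatorname{div}X=(\mu X)'/\mu .\end{gathered}\tag{6}$$

In equilibrium we set $\beta=v=0$, so that $x$ is proper distance, and define
$$\hat\rho=\frac{\rho+\mathcal E+V/2}{\Phi},\quad \hat p_r=\frac{p_r-\mathcal E-V/2}{\Phi},\quad \hat p_t=\frac{p_t+\mathcal E-V/2}{\Phi},\quad W=\hat\rho+\hat p_r .\tag{7}$$
Varying $\beta,\Phi,r,N$ in (5) gives, respectively,
$$\begin{aligned}\mathcal B&=r^{-2}+\hat p_r,&\operatorname{div}(2H+A)&=r^{-2}+\mathcal B-R/2,\\ \operatorname{div}(H+A+C)&=\mathcal B+\hat p_t,&\operatorname{div}J&=r^{-2}+\mathcal B-\hat\rho .\end{aligned}\tag{8}$$
With $\hat T=-\hat\rho+\hat p_r+2\hat p_t$, the last three equations become
$$\operatorname{div}H=r^{-2}-\hat p_t+\frac{\hat T}3-\frac R6,\qquad \operatorname{div}A=\hat\rho+\frac{\hat T}3-\frac R6,\qquad \operatorname{div}C=\frac{\hat T+R}3 .\tag{9}$$
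Two consequences are
$$(\Phi\hat p_r)'=\Phi\big[-WA+2(\hat p_t-\hat p_r)H-\tfrac12RC\big],\tag{10}$$
$$N(J/N)'=-W-2H^2-C^2 .\tag{11}$$

By a *star* we mean an asymptotically flat static solution with a regular centre, $\Phi>0$ and $\Phi\to1$ at infinity. Its matter region is smooth and has $p_r\ge0$ and $W>0$. By (11), $J/N$ is nonincreasing. Since $J=(\ln\Phi r^2)'$ and $\Phi r^2\to\infty$, every star has $J>0$.

The last equation of (9) reads $3\Box\Phi=R-\rho+p_r+2p_t$. The maximum principle therefore gives
$$\Phi\le1+2\zeta\sup(\rho-p_r-2p_t)_+ .\tag{12}$$

## III. Dynamics of the quadratic model and the perturbation scheme

We perturb each shell by
$$r\to re^{\eta},\quad \Phi\to\Phi e^{\phi},\quad N\to N(1+n),\qquad \Theta=\beta+2\eta,\quad Y=\phi+2\eta,\tag{13}$$
with $\beta$ and $v$ also of first order. Thus $\Theta$ is the logarithmic change of the proper volume of a shell.

The motion is adiabatic, and the stresses derive from a material energy $\rho(\Theta,\eta,x)$, as in Refs. [7, 8]. This means $\partial_\Theta\rho=-(\rho+p_r)$ and $\partial_\eta\rho=-2(p_t-p_r)$. The linear response is described by three functions of $x$:
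$$\Gamma p_r=-\partial_\Theta p_r,\qquad \mathsf X=-\partial_\eta p_r,\qquad 6\mathsf G=-\partial_\eta(p_t-p_r).\tag{14}$$
Here $\mathsf G$ is the shear modulus, and a perfect fluid has $\mathsf X=\mathsf G=0$. By (2), $\Gamma$ is an increasing affine function of the bare index $\Gamma_m$:
$$\Gamma p_r=(\lambda-\chi\rho_m)\Gamma_mp_r^m-\chi(\rho_m+p_r^m)^2 .$$
A statement that holds for every $\Gamma$ therefore holds for every $\Gamma_m$.

The second-order part of (4) is
$$L_2=\int\frac{\mu}{N^2}\Big[3(\dot\eta-Hv)^2-(\dot\Theta-v'-2Hv)(\dot Y-Jv)+\tfrac12Wv^2\Big]dx-\int\mu I\,dx-\int n(\mu\mathcal C)'dx .\tag{15}$$
Expanding the exponentials in (5) gives
$$\begin{aligned}I={}&\frac1\Phi\Big[\tfrac12(\Gamma-1)p_r\Theta^2+\mathsf X\Theta\eta+6\mathsf G\eta^2+\tfrac12\mathcal E(\Theta-4\eta)^2+\tfrac14V\Theta^2\Big]\\&+\tfrac12R\phi\Theta+\Big(\frac R4+\frac{\Phi}{8\zeta}\Big)\phi^2-\frac{(Y-4\eta+\Theta)^2}{2r^2}-\tfrac12\mathcal B(Y+2\eta-\Theta)^2\\&-(Y+2\eta-\Theta)\big[2(C-H)\eta'+(2H+A)Y'\big]+3\eta'^2-2\eta'Y' .\end{aligned}\tag{16}$$
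The last term of (15), verified in Appendix A, contains $\mathcal C=Y'-DY+6H\eta-J\Theta$. Variation of $n$ and regularity at the centre give $\mathcal C=0$, that is,
$$J\Theta=Y'-DY+6H\eta .\tag{17}$$

Variation of $v$ gives $\dot{\mathcal C}=0$, because the terms proportional to $v$ cancel by (11). This equation already follows from (17). A change of time slicing shifts $v$ by $N^2$ times an arbitrary $x$-derivative and leaves $Y,\eta,\Theta$ unchanged. We may therefore set $v=\dot Y/J$ in the action without losing an equation.

After this choice $\Theta$ appears without derivatives. Its equation determines $n'$, while (17) determines $\Theta$. The free variables are $U=(Y,\eta)$.

## IV. Matching conditions and the collapse equation

At the surface $p_r=0$, and there is no surface layer. The charge $q$ is continuous there, as are $N,r,\Phi$ and their first derivatives. The exterior is in general not Reissner–Nordström, because $\Phi$ extends beyond the star and oscillates with it. All integrals therefore run to infinity.

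The label $x$ may be continued into the exterior in any way, since the action does not depend on the continuation. Vanishing of $p_r$ on the moving surface is the natural boundary condition of the action.

### A. Collapse equation

Put $\xi=Y/J$ and $u=\eta-H\xi$. These are the matter displacement and $-\frac12$ times the Eulerian change of $\ln\Phi$. The integrations by parts in Appendix A reduce (15) to $L_2=K[\dot U]-Q[U]$, where
$$K[U]=\int\frac{\mu}{N^2}\Big(3u^2+\tfrac12W\xi^2\Big)dx,\tag{18}$$
$$Q[U]=\int\mu\Big[3(\eta'-H\Theta)^2+\frac{\Gamma p_r}{2\Phi}\Theta^2+F_1\eta^2+F_2Y\eta+\Theta(F_3Y+F_4\eta)+\frac{\Phi}{8\zeta}(Y-2\eta)^2\Big]dx .\tag{19}$$
Here $\Theta$ is given by (17), and the coefficients depend only on the equilibrium and the moduli:
$$\begin{aligned}F_1&=36H^2-18r^{-2}+2\hat\rho+4(\hat p_t-\hat p_r)+3R+(8\mathcal E+6\mathsf G)/\Phi,\\F_2&=2(\hat\rho+\hat p_t-\hat p_r)-R-6HD,\\F_3&=\hat p_r+R/2+(2H+A)D,\\F_4&=6r^{-2}+2\hat p_r-R-6H(4H+A+C)+(\mathsf X-4\mathcal E)/\Phi .\end{aligned}\tag{20}$$
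The form $K$ is positive definite and defines an inner product. The collapse equation is
$$\ddot U=-\mathsf LU,\qquad\langle U,\mathsf LU\rangle_K=Q[U],\tag{21}$$
and it conserves $K[\dot U]+Q[U]$.

## V. Instability zones

### A. Exact constraint for the adiabatic index

If $Q\ge0$, energy conservation bounds $K[\dot U]$, so no finite-energy perturbation grows exponentially.

If $Q[U_0]<0$, we use the argument of Laval, Mercier and Pellat [16]. Take $U(0)=U_0$ and $\dot U(0)=\omega U_0$, with $\omega^2=-Q[U_0]/K[U_0]$. The energy vanishes, so $\partial_t^2K[U]=4K[\dot U]$. By the Cauchy–Schwarz inequality $\ln K[U]$ is convex, and hence $K[U(t)]\ge K[U_0]e^{2\omega t}$.

Let $\mathcal N$ be the largest dimension of a space on which $Q$ is negative definite. The spaces found below consist of smooth perturbations compactly supported inside the star. Every self-adjoint realization of $\mathsf L$ then has a negative spectral subspace of at least their dimension. Such realizations exist because $\mathsf L$ is real and symmetric. The spectral theorem thus supplies exponentially growing solutions, whatever self-adjoint conditions are imposed at the surface.

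For constant $\Gamma$ write $Q=Q_0+\Gamma Q_1$, with $Q_1=\frac12\int Nr^2p_r\Theta^2dx\ge0$. The star is unstable exactly when
$$\Gamma<\Gamma_c=\sup_U\frac{-Q_0[U]}{Q_1[U]} .\tag{22}$$
A perturbation with $Q_1=0$ contributes $+\infty$ if $Q_0<0$ and is omitted otherwise. No expansion has been made, so (22) applies in the Newtonian, post-Newtonian and strong-field regimes alike.

In GR one has $\phi=C=0$. Setting $\Theta=0$ in (17) then forces $\eta\propto N/r^3$, which is singular at the centre. For $\zeta>0$ the situation is different. Wherever $H\neq0$, any compactly supported $Y$ gives a volume-preserving perturbation, with $\eta=(DY-Y')/6H$. Its energy involves neither $\Gamma$ nor $\mathsf X$. We now find where this energy is negative.

### B. Structure of a deep core

Fix $\theta\ge0$. We call $[0,x_1]$ a *$(\theta,\epsilon)$-core* if $p_r>0$ on it and
$$|\rho-\theta p_r|+|p_t-p_r|+|\mathsf G|+\mathcal E+\frac{1+\Phi^2}{\zeta}\le\epsilon\,p_r .\tag{23}$$
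Its *depth* is $Z=\ln[N(x_1)/N(0)]$. The ratio $w$ in the abstract is $1/\theta$. Nothing is assumed about the matter outside the core.

Introduce $d\tau=dx/r$, $(h,a,c)=r(H,A,C)$, $b=h+a+c$ and
$$P=r^2\hat p_r=h^2+2h(a+c)+ac-1 .$$
Both $V$ and $\Phi|R|$ are at most $(1+\Phi^2)/\zeta$. In a core, (9) and (10) therefore become
$$\begin{aligned}h_\tau&=1-\tfrac\theta3P-bh+O(\epsilon P),\\a_\tau&=(1+\tfrac{2\theta}3)P-ba+O(\epsilon P),\\c_\tau&=(1-\tfrac\theta3)P-bc+O(\epsilon P),\\P_\tau/P&=2h-c-(1+\theta)a+O(\epsilon)(|h|+|a|+|c|).\end{aligned}\tag{24}$$
The centre is the point $(h,a,c)=(1,0,0)$, approached as $\tau\to-\infty$.

**The limit $\epsilon=0$.** The combination $X=(3-\theta)a-(3+2\theta)c$ obeys $X_\tau=-bX$. Hence the plane $(a,c)=(3+2\theta,\,3-\theta)z$ is invariant. On it put
$$j=h+\theta z,\quad y=z/j,\quad \Lambda=3+3\theta+\theta^2,\quad g(y)=1+12y+(18-3\Lambda)y^2 .$$
Then $1+P=j^2g(y)$, $j_\tau=1-j(j+6z)$, and
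$$y_\tau=(P/3-y)/j,\qquad P_\tau=2jP(1-\Lambda y).\tag{25}$$
The centre is a hyperbolic saddle with eigenvalues $2,-1,-1$. Its unstable manifold lies in this plane and is tangent to $P=9y$. On the branch with $P>0$, the quantities $j,y,P$ remain positive.

Consider the function
$$\mathcal V=\int_{1/\Lambda}^{y}\frac{2(\Lambda s-1)}{g(s)}ds+\int_{3/\Lambda}^{P}\frac{\Lambda s-3}{3\Lambda s(1+s)}ds,\qquad \mathcal V_\tau=-\frac{2(\Lambda y-1)^2}{\Lambda jg}\le0 .\tag{26}$$
It diverges as $P\to0$ and as $P\to\infty$. It also diverges as $y$ approaches the positive zero of $g$, or infinity if there is none. The branch therefore stays in a compact set, and by LaSalle's principle it converges to $(y,P)=(1/\Lambda,3/\Lambda)$.

At this point the Jacobian of (25) has trace $-1/j$ and determinant $2$, and the transverse eigenvalue is $-b<0$. So it is a hyperbolic sink of the three-dimensional system. It describes a cone $r=h_*x$, with $h_*=\Delta/\sqrt{\Lambda(\Lambda+6)}$ and
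$$\begin{gathered}\Delta=3+2\theta+\theta^2,\qquad \bar a=\frac AH=\frac{3+2\theta}{\Delta},\qquad \bar d=\frac DH=\frac{3\theta}{\Delta},\qquad \sigma=\frac bh=\frac{9+3\theta+\theta^2}{\Delta},\\ \frac JH=2+\frac{3-\theta}{\Delta},\qquad \frac{\hat p_r}{H^2}=\frac{3\sigma}{\Delta},\qquad h_*^{-2}=\sigma\Big(1+\frac{\bar d}{3}\Big).\end{gathered}\tag{27}$$

**Small $\epsilon$.** Fix a small $\delta>0$. Below, $M$ denotes constants depending only on $\theta$ and $\delta$. For sufficiently small $\epsilon\le\delta$, every core consists of three consecutive parts, of which the later ones may be empty:

1. a central part, where $h\ge\frac12$, $P_\tau\ge P$ and $\int(P+|a|+|c|)\,d\tau\le M$;
2. a transition of $\tau$-length at most $M$, where $(h,a,c)$ is bounded by $M$;
3. a self-similar part, where $(h,a,c)$ stays within $\delta$ of the sink.

To prove this, choose a small closed ball about the saddle in which $h,b\ge\frac12$ and $P_\tau\ge P$. Take it so small that every orbit of the limit system remaining in it for all negative times lies on the unstable manifold. The central part ends at the first exit from this ball. There $P_\tau\ge P$ bounds $\int P\,d\tau$, and the equations for $a$ and $c$ then bound $\int(|a|+|c|)\,d\tau$.

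Now take any sequence of cores with $\epsilon\to0$ that leave the ball, and place the exit at $\tau=0$. By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly on $\tau\le0$ to an orbit of the limit system. This orbit stays in the ball, has $P\ge0$ and reaches the boundary. It therefore lies on the branch studied above.

By continuous dependence, every core orbit with small $\epsilon$ enters a prescribed neighbourhood of the sink within a bounded time, unless the core ends first. A quadratic Lyapunov function for the sink keeps it within $\delta$ afterwards, because the forcing is $O(\epsilon)$. This proves the decomposition.

On the self-similar part we use $s=h_*\tau$, and denote the length of that part in $s$ by $\ell$. Since $Z=\int a\,d\tau$,
$$Z\le M+(\bar a+O(\delta))\,\ell .\tag{28}$$

### C. Constraint for the adiabatic index in the strong field

On the cone, with $\mathsf X=0$, the coefficients $\bar F_i=F_i/H^2$ are
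$$\bar F_1=36-18\sigma-4\sigma\bar d,\quad \bar F_2=-2\bar d(3-\sigma),\quad \bar F_3=3\bar a,\quad \bar F_4=\frac{6(1+\theta)\sigma}{\Delta}-18 .\tag{29}$$
We also set
$$\kappa=\bar d+\frac\sigma2=\frac{9+9\theta+\theta^2}{2\Delta},\qquad \alpha=\frac34\sigma^2+\bar F_1=\frac{3(25\theta^4+62\theta^3+27\theta^2-162\theta-135)}{4\Delta^2}.$$

**Volume-preserving perturbations.** Let $\psi$ be supported in the self-similar part, and take
$$Y=(r/\mu)^{1/2}\psi,\qquad \eta=(r/\mu)^{1/2}\,\frac{(a-c+b/2)\psi-\psi_\tau}{6h}.$$
Since $(\ln\mu/r)_\tau=b$, Eq. (17) gives $\Theta=0$ exactly. By (24), the $\tau$-derivatives of $h,a,c$ are $O(\delta)$. By (23), $r^2\Phi/\zeta=O(\epsilon)$. Substitution in (19) gives
$$Q=\frac{h_*}{36}\int\Big[3\psi_{ss}^2+(\alpha+3\kappa^2)\psi_s^2+\mathcal P(0)\psi^2+O(\delta)(\psi_{ss}^2+\psi_s^2+\psi^2)\Big]ds .\tag{30}$$
The Fourier symbol of the leading part is
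$$\mathcal P(k)=(3k^2+\alpha)(k^2+\kappa^2)-12\kappa\bar d(3-\sigma).\tag{31}$$
Inserting (27), we find $\mathcal P(0)=3\kappa\,\mathcal S(\theta)/8\Delta^3$, where
$$\boxed{\mathcal S(\theta)=25\theta^6+95\theta^5+138\theta^4-513\theta^3-2214\theta^2-2673\theta-1215 .}\tag{32}$$
By Descartes' rule, $\mathcal S$ has exactly one positive root $\theta_*$. Since $\mathcal S(2.81)<0<\mathcal S(2.82)$, we have $\theta_*\approx2.81$ and $w_*=1/\theta_*\approx0.356$.

For $\theta<\theta_*$, the symbol is negative precisely for $|k|<k_\theta$, where
$$k_\theta^2=\tfrac16\Big[\sqrt{(\alpha-3\kappa^2)^2+144\kappa\bar d(3-\sigma)}-\alpha-3\kappa^2\Big].\tag{33}$$
Replace the error term in (30) by its upper bound. The resulting form has constant coefficients and is diagonal in the functions $\sin(l\pi s/\ell)$, with $s$ measured from the start of the self-similar part. It is negative definite on the span of those with $l\pi/\ell<k_\theta-O(\delta)$.

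Requiring $\psi_s=0$ at both ends removes at most two dimensions. The remaining functions are $H^2$ limits of smooth compactly supported ones. Hence
$$\mathcal N\ge(k_\theta-O(\delta))\,\ell/\pi-3 .\tag{34}$$

For $\theta>\theta_*$, positivity of $\mathcal P(0)$ forces $\alpha>0$. All three coefficients in (30) are then positive. So $\theta_*$ is the exact threshold for volume-preserving perturbations of the self-similar part.

**Compressive perturbations.** Let $\theta>\theta_*$ and $|\mathsf X|\le\epsilon p_r$. Since $Q$ increases with $\Gamma$, it is enough to treat constant $\Gamma$. Take $(Y,\eta)=(r/\mu)^{1/2}(Y_0,\eta_0)\psi$ with constant $Y_0,\eta_0$, and put $\Theta_0=(6\eta_0-\kappa Y_0)H/J$. Then (17) and (19) give
$$Q=h_*\Big[\alpha_{11}\eta_0^2+2\alpha_{12}\eta_0\Theta_0+\Big(\alpha_{22}+\frac{3\sigma\Gamma}{2\Delta}\Big)\Theta_0^2\Big]\int\psi^2ds+\int O\big(\delta\psi^2+|\psi\psi_s|+\psi_s^2\big)ds .\tag{35}$$
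The coefficients are listed in Appendix A, and $\alpha_{11}=\mathcal P(0)/\kappa^2>0$. The bracket takes negative values exactly when $\Gamma<\Gamma_*=\frac{2\Delta}{3\sigma}\big(\alpha_{12}^2/\alpha_{11}-\alpha_{22}\big)$, that is, when $\Gamma$ lies below
$$\Gamma_*(\theta)=\frac{4(1+\theta)\,(8\theta^7+101\theta^6+450\theta^5+1044\theta^4+648\theta^3-2268\theta^2-4374\theta-2187)}{(9+9\theta+\theta^2)\,\mathcal S(\theta)} .\tag{36}$$
The error in (35) is negligible when $\delta$ is small and $\psi$ is spread over a long interval. Combining these results with (28) proves the following.

> **Theorem.**
>
> **(a)** Let $0\le\theta<\theta_*$ and $\delta>0$. There are $\epsilon>0$ and $M$, depending only on $\theta$ and $\delta$, such that every star containing a $(\theta,\epsilon)$-core of depth $Z$ satisfies
> $$\mathcal N\ge\Big(\frac{k_\theta}{\pi\bar a}-\delta\Big)Z-M .\tag{37}$$
> This holds for every function $\Gamma(x)$, and also for incompressible matter. In particular, $\Gamma_c=+\infty$ whenever the right side is positive.
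>
> **(b)** Let $\theta>\theta_*$ and $\Gamma_0<\Gamma_*(\theta)$. There are $\epsilon>0$ and $Z_0$ with the following property. Every star containing a $(\theta,\epsilon)$-core of depth $Z>Z_0$, in which $\Gamma\le\Gamma_0$ and $|\mathsf X|\le\epsilon p_r$, is unstable.

The constants do not depend on $\zeta$, $\lambda$, $\chi$ or the outer layers. In case (a), both $K$ and $Q$ are independent of $\Gamma$ on the perturbations used, so the lower bound on the growth rate is also independent of $\Gamma$.

Two known limits check the algebra.

- As $\theta\to\infty$, Eq. (36) tends to $32/25$. This is the value that Hardy's inequality gives for the Newtonian singular isothermal sphere.
- At $\theta=3$ the cone has constant $\Phi$. Imposing $\phi=0$ reduces the symbol of (19) to a multiple of $\frac\Gamma8\big(k^2+\frac{49}{16}\big)-1$. For $\Gamma=4/3$ this vanishes at $k=\sqrt{47}/4$, the known GR frequency [3].

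The second limit gives the GR bound $\Gamma<128/49\approx2.61$. With $\Phi$ free, the same core is unstable up to $\Gamma_*(3)=1952/195\approx10.01$. The bound diverges as $\theta\downarrow\theta_*$.

### D. Stars of large central pressure

The core condition follows from assumptions on the matter alone. Fix $\zeta>0$, and let $\varrho=q'/r^2$ be the charge density. Consider a family of stars in which $\rho-p_r-2p_t$ is uniformly bounded above. Suppose that at high pressure
$$|\rho-\theta p_r|+|\mathsf G|+|\varrho|\le\epsilon_0(p_r)\,p_r,\qquad |p_t-p_r|\le\epsilon_0(p_r)\,p_r\min\{1,\,r^2p_r/\Phi\},\tag{38}$$
where $\theta<\theta_*$ and $\epsilon_0(p)\to0$ as $p\to\infty$. The last factor makes the anisotropy vanish at the centre. By (12), $\Phi\le\Phi_{\max}$ throughout the family.

Choose a large $p_1$, put $\epsilon_1=\sup_{p\ge p_1}\epsilon_0(p)$, and let the central pressure $p_c$ exceed $p_1$. Let $[0,x_1]$ be the largest interval on which $p_r\ge p_1$ and (23) holds. There $\Phi$ increases, by (9), because $\theta<3$. The decomposition in Section V B gives $P\le M$, $x\le Mr$, and $P(\tilde x)\le MP(x)$ for $\tilde x\le x$. Consequently
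$$|q|\le2\epsilon_1\int_0^x\Phi P\,d\tilde x\le M\epsilon_1\Phi Pr,\qquad \mathcal E\le M\epsilon_1^2\,\Phi_{\max}P\,p_r .$$
For large $p_1$, the left side of (23) is thus at most $\epsilon p_r/2$. The interval can therefore end only where $p_r=p_1$.

With these bounds, (10) reads
$$(\ln\Phi\hat p_r)_\tau=-(1+\theta)a+O(\epsilon)(|a|+|c|+P).$$
Integrating over the three parts of the core gives $\ln(p_c/p_1)=(1+\theta+O(\epsilon))Z+O(1)$. Part (a) of the Theorem now yields the following.

> **Corollary.** Under (38), every star of the family with sufficiently large $p_c$ is unstable for every adiabatic index, and
> $$\mathcal N\ge\Big[\frac{k_\theta}{\pi(1+\theta)\bar a}-o(1)\Big]\ln p_c\qquad(p_c\to\infty).\tag{39}$$

Three cases are of particular interest.

- **Uniform density** ($\theta=0$). Here $k_0=\sqrt{15}/2$, so the coefficient in (39) is $\sqrt{15}/2\pi$. The incompressible sphere, which has no radial instability in GR, acquires arbitrarily many unstable directions.
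- **Causal matter with $\chi=0$.** Every asymptotic ratio $w_*<p/\rho\le1$ is covered.
- **Quadratic matter coupling, $\chi<0$.** If $p_r^m/\rho_m\to w_m\ge0$, then (2) gives $\theta=1/(1+2w_m)\le1<\theta_*$. The condition on $\theta$ then holds for every such bare equation of state, including dust.

Appendix B shows that part (a) of the Theorem is realized by asymptotically flat stars for every $\zeta>0$.

## VI. Final comments

Equation (22) gives the exact critical index of a charged anisotropic sphere in the model (1), in terms of its equilibrium and its material response. The Theorem shows that this index is infinite for deep cores with $p/\rho>w_*$. No finite lower bound on $\Gamma$ can therefore guarantee stability in this theory.

The enhancement of stability reported in Ref. [14] does not extend to this regime. The $R^2$ term supplies the volume-preserving motion, and the $\mathcal L_m^2$ term moves dense matter into the range where that motion is unstable.

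The results concern linear, radial, adiabatic perturbations, so heat flux is excluded. Anisotropy and electric stress must be small compared with the pressure in the core, although they are unrestricted elsewhere. The core pressure must be large compared with $1/\zeta$, which is consistent with recovering GR as $\zeta\to0$. The constants $\epsilon$, $M$ and $Z_0$ come from a compactness argument and have not been evaluated. Part (b) is a sufficient condition only.

## Appendix

### A. The constraint and the energy

The coefficient of $N$ in (5) is
$$\mathcal H=e^\beta\Phi r^2\hat\rho-e^\beta\Phi-e^{-\beta}\Phi r^2(H^2+2HC)+(e^{-\beta}\Phi r^2J)' .$$
With $\gamma=Y'+J(Y-\beta)$, its linearization is
$$\frac{\delta\mathcal H}{\Phi r^2}=-\hat p_r\beta-2\hat p_t\eta+\frac R2\phi-\frac{\phi+\beta}{r^2}-(Y-\beta)(\mathcal B-AJ)-2(H+C)\eta'-2H\phi'+\gamma'+J\gamma .$$
On the other hand, $\mathcal C=\gamma-(J+A)Y+2H\eta+C\phi$. Compare $\operatorname{div}\mathcal C$ with the expression above. The derivative terms agree identically. The coefficients of $\beta$, $\phi$ and $\eta$ agree by the first, second and third equations of (8). Thus $N\delta\mathcal H=(\mu\mathcal C)'$, as used in (15).

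To obtain (19), insert $Y'=DY-6H\eta+J\Theta$ in the last term of (16). The terms linear in $\eta'$ become
$$2(H-A)Y\eta'+(16H-4C)\eta\eta'-6H\Theta\eta' .$$
Under $\int\mu\,dx$, make the replacements
$$\begin{aligned}2(H-A)Y\eta'&\to-2\operatorname{div}(H-A)\,Y\eta-2(H-A)\eta Y',\\(16H-4C)\eta\eta'&\to-\operatorname{div}(8H-2C)\,\eta^2,\\-(2H+A)YY'&\to\tfrac12\operatorname{div}(2H+A)\,Y^2 .\end{aligned}$$
No boundary terms arise for regular, decaying perturbations. The remaining terms in $Y'$ are $[(2H+A)\Theta-6H\eta]Y'$, where we use (17) again.

Keeping $\Phi\phi^2/8\zeta$ separate, the coefficient of $Y^2$ vanishes by (8). The coefficient of $\Theta^2$ is
$$\frac{\Gamma p_r}{2\Phi}-\mathcal B+(2H+A)J=\frac{\Gamma p_r}{2\Phi}+3H^2 .$$
The other coefficients reduce to (20) by (8) and (9).

The bracket in (35) is
$$3\big(\tfrac\sigma2\eta_0+\Theta_0\big)^2+\frac{3\sigma\Gamma}{2\Delta}\Theta_0^2+\bar F_1\eta_0^2+\bar F_2Y_0\eta_0+\Theta_0(\bar F_3Y_0+\bar F_4\eta_0),$$
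with $Y_0=(6\eta_0-\Theta_0J/H)/\kappa$. Hence
$$\alpha_{11}=\frac{3\mathcal S}{8\kappa\Delta^3},\qquad \alpha_{22}=\frac{3(\theta^4+3\theta^3+6\theta^2-9\theta-27)}{2\kappa\Delta^2},$$
$$\alpha_{12}=\frac{3(243+378\theta+252\theta^2+12\theta^3-52\theta^4-22\theta^5-5\theta^6)}{4\kappa\Delta^3}.$$

### B. Stars satisfying the hypotheses

Take a barotropic fluid with $\rho>0$ for $p>0$ and finite enthalpy $\mathsf h=\int_0^pdp/(\rho+p)$. Assume that $\rho$ is smooth in $\mathsf h$ up to the surface, and that $\rho\ge\text{const}\cdot\mathsf h$ near it, with a positive constant. One example is $\rho=\rho_s+\theta p$ with $\rho_s>0$. Another is bare dust with $\lambda>0>\chi$. We show that for any $p_c$ a star exists for all sufficiently large $\zeta$. In this appendix $M$ may depend on the fluid and on $p_c$.

**Step 1: $1/\zeta=0$.** Here $R=V=0$ in (8). The quantity $J$ cannot vanish, since that would give $\mathcal B=-\frac34C^2\le0$. While $p>0$,
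$$(\mu A)'=Nr^2(p+\tfrac23\rho),\qquad(\mu C)'=Nr^2(p-\tfrac13\rho),$$
so $|C|\le A$. Since $Ne^{\mathsf h}$ is constant, $N$ and $\Phi$ are bounded above and away from zero. Equations (8) and (11) give
$$r(rJ)'=1-\tfrac14r^2J^2-\tfrac34r^2C^2-r^2\hat\rho .$$
Thus $rJ\le2$ and $r\le Mx$, and the solution continues as long as $p>0$.

If $p$ never vanished, we would have $\mathsf h\ge\int_x^\infty A\,dx\ge1/Mx$ at large $x$. Equation (11) would then drive $J$ negative. So the radius is finite.

In the exterior, $\mu A$ and $\mu C$ are constant, $A+C\ge0$, and $\mu''=2N\Phi$. Therefore $\int dx/\mu$ converges, $N$ and $\Phi$ have positive limits, and $r/x\to1$. The scaling $\Phi\to\varsigma\Phi$, $(x,r)\to\sqrt\varsigma\,(x,r)$ produces a family of solutions in which $\Phi(\infty)$ runs over $[\frac34,\frac54]$.

**Step 2: large finite $\zeta$.** Fix a large $x_0$ and normalize $N(x_0)=1$. For large $\zeta$, the solutions with the same central data are uniformly close to those of Step 1 on $[0,x_0]$. This remains true if a small smooth charge density and a small smooth anisotropy are added on a compact subinterval of the interior. At $x_0$ we then have
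$$\mu\approx\Phi x_0^2,\qquad \mu'\approx2\Phi x_0,\qquad |\mu A|+|\mu C|\le M,$$
with $M$ independent of $x_0$.

Beyond $x_0$, the scalar equation is $(Nr^2\Phi')'=Nr^2(\Phi-1)/6\zeta$. As long as $(\Phi-1)\Phi'\le0$, it implies $|\mu C|\le M$ and $\int Nr^2|R|\,dx\le3M$. By (9), both $(\mu A)'$ and $\mu''-2N\Phi$ are $O\big(Nr^2(|R|+\mathcal E)\big)$.

Assume provisionally that $\frac12\le N\le2$ and $\mu\ge x^2/10$. Then $|\mu A|\le M$ and $\int(|A|+|C|)\,dx\le M/x_0$. For large $x_0$ these estimates, with the equation for $\mu''$, strictly improve the provisional bounds. The solution therefore continues while $(\Phi-1)\Phi'\le0$, and $\Phi$ changes by $O(1/x_0)$. If this inequality holds for all $x\ge x_0$, the solution is asymptotically flat, and $\int r^2|R|\,dx<\infty$ forces $\Phi\to1$.

Let $\mathcal O_\pm$ be the set of members of the family for which $\pm(\Phi-1)>0$ and $\pm\Phi'>0$ at some $x\ge x_0$. These sets are open. They are disjoint, because either pair of inequalities persists once it holds. By the preceding estimate, the member with $\Phi(x_0)\approx\frac54$ lies in $\mathcal O_+$, and the member with $\Phi(x_0)\approx\frac34$ lies in $\mathcal O_-$. By connectedness some member lies in neither, and it is the required star.

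**Step 3: the core.** Take $\rho=\rho_s+\theta p$ with $\theta<\theta_*$ and small moduli $\mathsf G$. In the stars just constructed, $\Phi$ is bounded independently of $\zeta$, so $(1+\Phi^2)/\zeta\to0$ as $\zeta\to\infty$. The region $p\ge2\rho_s/\epsilon$ is then a $(\theta,\epsilon)$-core. Its depth is $(1+\theta)^{-1}\ln p_c+O(1)$, which can be made arbitrarily large.

Finally, rescaling all lengths by a common factor gives $\zeta$ any prescribed positive value and preserves (23). Hence for every $\zeta>0$ there are stars with $\Gamma_c=+\infty$. They include charged and anisotropic stars, uniform-density stars, and stars with a causal effective equation of state.
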